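# Competing Bandits: The Price of Anarchy of Exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms commit to multi-armed bandit algorithms and compete for $T$ users. Aridor, Mansour, Slivkins and Wu showed that under a smooth ("SoftMax") choice rule, a monotone algorithm wins if its instantaneous regret is eventually smaller than its rival's by a constant factor. We remove all restrictions on the algorithms. We show that market shares are governed by cumulative Bayesian regret, and we find the exact asymptotic price of anarchy for every continuous symmetric SoftMax rule. It equals $1$ for logit and probit users: for every prior, every equilibrium is asymptotically regret-optimal. It can be arbitrarily large for other SoftMax rules. If users instead maximize reward, apart from a fraction who choose at random, equilibrium regret can be linear in $T$. Optimality up to a constant factor extends to many firms, to users who receive arbitrary signals, and to users who follow reputation scores.

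## 1 Introduction

A platform that explores gives some users worse service in order to serve later users better. If it has a competitor, exploration also costs it users, and with them data. Mansour, Slivkins and Wu (2018) and Aridor, Mansour, Slivkins and Wu (2020, henceforth AMSW) modeled this as a game between two bandit algorithms.

Their main positive theorem concerns SoftMax users, whose choice probabilities vary smoothly with expected rewards. It says that an algorithm wins if its Bayesian instantaneous regret is smaller than its rival's by a constant factor at every late step. Both algorithms must improve monotonically and ignore the time horizon. The theorem predicts an equilibrium only when the firms choose from a menu in which one algorithm dominates all the others. We ask: **if firms may use any algorithm at all, how close to optimal is their exploration in equilibrium?**

**The competition game.** Two firms (*principals*) face the same Bayesian bandit problem. Users (*agents*) arrive one at a time. An agent picks principal 1 with probability $f(x)$, where $x$ is that principal's advantage in expected reward. Each principal learns only from its own agents and maximizes their expected number.

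Let $\mathrm{OPT}(n)$ be the least possible Bayesian regret in $n$ steps. Two firms that split the market evenly and explore optimally have total regret $2\,\mathrm{OPT}(T/2)$. This is our benchmark.

**Results for the Bayesian model.**

**(i)** Under SoftMax, market share is governed by cumulative regret. For any two algorithms this holds up to constants that depend only on $f$ (Theorem 4.3). For fixed algorithms with vanishing instantaneous regret, the difference in expected numbers of agents is, to first order, $4f'(0)$ times the difference in regret (Theorem 4.5).

**(ii)** Our main result is Theorem 4.6. For continuous symmetric $f$, the worst asymptotic ratio of equilibrium regret to the benchmark, over priors with unbounded regret, is exactly
$$\rho(f)=\sup_{0<x\le1}\frac{4f'(0)\,x\,(1-f(x))}{2f(x)-1}.$$
This equals $1$ for the logit, probit and linear rules. For independent priors with $\mathrm{OPT}(T)/\log T\to\infty$, the ratio is $1$ for every SoftMax rule.

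**(iii)** Smoothness matters. Suppose agents maximize expected reward, except for a fraction who choose at random. Then every equilibrium has regret $\Omega(T)$ on a broad class of priors with $\mathrm{OPT}(T)=O(\log T)$ (Theorem 4.1).

**Results for informed agents.** The agents above see nothing about past performance. Mansour et al. (2018) posed the inclusion of such signals as a major open question. AMSW left open the case of more than two firms, and studied reputation scores only by simulation. In all three settings we prove that equilibrium algorithms are optimal up to a constant factor, over a horizon proportional to $T$ (Theorems 4.7 and 5.1).

## 2 Related work

**Exploration and competition.** The model and the closest results are from Mansour et al. (2018) and AMSW. Besides the SoftMax theorem, they prove that reward-maximizing agents force both principals to be greedy. When random agents are added, they show that a much better algorithm wins, but that the game among all monotone algorithms typically has no pure equilibrium. The reputation model comes from Aridor, Liu, Slivkins and Wu (2019). Jagadeesan, Jordan and Haghtalab (2022) study equilibrium user utility in a different model, where long-lived users choose a platform once. We know of no earlier bound on equilibrium regret in the unrestricted game with stochastic choice.

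**Exploration.** For sufficiently regular prior densities, $\mathrm{OPT}(T)$ has order $\log^2T$ (Lai, 1987; Kaufmann, 2018). Our lower bounds use the change-of-measure method of Lai and Robbins (1985) and Graves and Lai (1997). Theorem 4.1 rests on the conflict between cumulative and simple regret found by Bubeck, Munos and Stoltz (2011). We borrow the idea of hiding exploration at a random time from incentivized exploration (Mansour, Slivkins and Syrgkanis, 2015).

**Other techniques.** Bounding the price of anarchy by summing unilateral deviations is standard (Roughgarden, 2015). Section 5 uses the perturbation method for Markov chains (Schweitzer, 1968).

## 3 The model in detail

**Principals and agents.** There are $K$ arms with Bernoulli rewards. The vector $\mu$ of mean rewards is drawn from a known prior, which is arbitrary unless stated otherwise. The *gap* of arm $a$ is $\Delta_a=\max_{a'}\mu_{a'}-\mu_a$.

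Principal $i\in\{1,2\}$ commits to an algorithm $\mathtt{alg}_i$. It may be randomized and may depend on $T$, $f$ and the prior. In round $t\in[T]$ an agent picks a principal, whose algorithm then makes one *step*. An algorithm observes only its own steps.

**Agent response.** In the *Bayesian-choice model*, agent $t$ knows $t$, $f$, the prior and both algorithms, and nothing else. She computes her expected reward $\mathtt{PMR}_i(t)$ from each principal. She picks principal 1 with probability
$$p_t=f\big(\mathtt{PMR}_1(t)-\mathtt{PMR}_2(t)\big),$$
and principal 2 with probability $q_t=1-p_t$.

The function $f:[-1,1]\to[\varepsilon,1-\varepsilon]$ is non-decreasing, with $\varepsilon\in(0,\frac12)$. It is *symmetric* if $f(x)+f(-x)=1$. We consider two types.

- **HardMax&Random:** $f=\varepsilon$ on $[-1,0)$ and $f=1-\varepsilon$ on $(0,1]$.
- **SoftMax:** $f(0)=\frac12$, and $f'(0)$ exists and is positive. This includes all SoftMax functions of AMSW.

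**Competition game.** The principals simultaneously choose algorithms from a common *menu*. The game is *unrestricted* if the menu contains all algorithms. The utility $U_i$ is the expected number of agents who pick $i$.

*Equilibrium* means Nash equilibrium, pure or mixed. As in AMSW, agents see which algorithm a mixed strategy selects, but not the algorithm's internal coins. An algorithm is a point in the simplex over the finitely many deterministic $T$-step algorithms. So the unrestricted game has an equilibrium whenever $f$ is continuous (Glicksberg, 1952).

## 4 Results for the Bayesian-choice model

This section states the results and explains the main ideas. Full proofs are in Appendix A.

### 4.1 Preliminaries

Run an algorithm in isolation, and let $a_n$ be its arm at step $n$. Its *Bayesian instantaneous regret* is $b(n)=\mathbb E[\Delta_{a_n}]$, and its *Bayesian regret* is $R(n)=\sum_{k\le n}b(k)$. Non-integer arguments are rounded down. The function $R$ is non-decreasing and 1-Lipschitz on the integers, and $\mathrm{OPT}(n)$ is the minimum of $R(n)$ over all algorithms.

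Define the *self-play regret*
$$\bar R=\mathbb E[R(B)],\qquad B\sim\mathrm{Bin}(T,\tfrac12).$$
This is the regret the algorithm incurs against a copy of itself. It satisfies $\frac12R(T/2)\le\bar R\le R(T)$. A subscript $i$ refers to $\mathtt{alg}_i$.

Let $n_i(t)$ count the agents who pick $i$ before round $t$, and let $N_i=n_i(T+1)$. The probabilities $p_t$ are deterministic, so the agents' choices are independent of each other and of the algorithms' runs. Hence
$$p_t=f(\beta_{2,t}-\beta_{1,t}),\qquad\text{where }\beta_{i,t}=\mathbb E[b_i(n_i(t)+1)].$$
The *lead* of principal 1 is $L=U_1-U_2=\sum_t(p_t-q_t)$. The regrets incurred in the game are
$$G_1=\sum_tp_t\beta_{1,t}=\mathbb E[R_1(N_1)],\qquad G_2=\sum_tq_t\beta_{2,t}=\mathbb E[R_2(N_2)].\tag{1}$$
The *market regret* $G=G_1+G_2$ is the agents' total welfare loss.

Asymptotic notation refers to $T\to\infty$ with $f$ and the prior fixed. It is uniform over equilibria.

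### 4.2 HardMax with random agents

The explore-then-commit algorithm $\mathtt{ETC}(j)$ pulls each arm $j$ times and then keeps playing the empirically best one.

**Theorem 4.1.** *Fix a HardMax&Random function. Suppose the prior is independent across arms, its marginals have finite, pairwise disjoint supports in $(0,1)$, and at least two arms can be best. There is $c>0$ such that, for all large $T$ and every menu containing the algorithms $\mathtt{ETC}(j)$, $j\le T$, every equilibrium has $\mathbb E[G]\ge cT$.*

These priors have $\mathrm{OPT}(T)=O(\log T)$. The theorem covers the unrestricted game, and also finite menus, for which equilibria certainly exist.

The cause is an arms race in exploration. An algorithm with sublinear regret errs with probability $e^{-o(T)}$ at each step. A rival that explores for a small linear number of steps errs with probability $e^{-\Omega(T)}$ afterwards. This tiny edge wins all the remaining non-random agents.

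### 4.3 SoftMax response function

Fix a SoftMax function $f$. Let $\lambda=4f'(0)$, and define
$$\phi(x)=\frac{|2f(x)-1|}{|x|\,\min\{f(x),1-f(x)\}}\quad(x\neq0),\qquad\phi(0)=\lambda .$$
This is the rate at which regret converts into lost agents when the principals differ in quality by $x$. It is continuous at $0$. Since $f$ is monotone and bounded away from $0$ and $1$, we have $\kappa:=\inf\phi>0$ and $\Lambda:=\sup\phi<\infty$. Set
$$\rho=\rho(f)=\lambda/\kappa\ge1 .$$
These constants do not change if the principals are swapped. For symmetric $f$, $\rho$ is the quantity displayed in the Introduction.

The analysis starts from an inequality for a single round. Its terms are those of (1), so it can be summed without tracking the dynamics.

**Lemma 4.2.** *Let $\beta_1,\beta_2\in[0,1]$, $p=f(\beta_2-\beta_1)$, $q=1-p$ and $W=\Lambda+\kappa/\varepsilon$. Fix $\eta\in(0,\kappa)$.*

*(a) $-\Lambda p\beta_1\le p-q\le\Lambda q\beta_2$, and $p-q\ge\kappa q\beta_2-Wp\beta_1$.*

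*(b) There is $\delta_1=\delta_1(f,\eta)>0$ such that, if $\beta_1,\beta_2\le\delta_1$, then*
$$|p-q-\lambda(q\beta_2-p\beta_1)|\le\eta\,(q\beta_2+p\beta_1).$$

*(c) For every $\delta\in(0,\eta\delta_1/\lambda]$,*
$$p-q\ge(\kappa-\eta)q\beta_2+(\lambda-\kappa)q\min\{\beta_2,\delta\}-(\lambda+\eta)p\beta_1-(1+\lambda)\mathbf 1\{\beta_1>\delta\}.$$

The first consequence needs no assumptions on the algorithms.

**Theorem 4.3.** *There are $c,C>0$, depending only on $f$, such that for every prior, every $T$ and any two algorithms,*
$$c\bar R_2-C\bar R_1\le L\le C\bar R_2-c\bar R_1,\qquad G_i\ge c\bar R_i,\qquad G\le C(\bar R_1+\bar R_2).$$

**Corollary 4.4.** *There is $C'$, depending only on $f$, with the following property. In any equilibrium for any menu, almost surely each of $\bar R_1$, $\bar R_2$ and $G$ is at most $C'$ times the infimum of $\bar R$ over the menu.*

For *$T$-oblivious* algorithms, which do not depend on the horizon, we can identify the constant.

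**Theorem 4.5.** *Let both algorithms be $T$-oblivious, with $b_1(n)\to0$ and $R_2(n)\to\infty$. Let $\theta=\limsup_nR_1(n)/R_2(n)$.*

*(a) If $b_2(n)\to0$, then $L=4f'(0)\,(\bar R_2-\bar R_1)+o(\bar R_1+\bar R_2)$.*

*(b) If $\theta<1/\rho$, or if $\theta<1$ and $b_2(n)$ converges, then $L=\Omega(\bar R_2)$.*

When $R_2\to\infty$, the hypotheses of the main SoftMax theorem of AMSW imply that $\theta<1$ and that $b_2$ converges. So part (b) gives their conclusion, summed over rounds and up to a constant, from a comparison of cumulative regrets alone. By part (a), the threshold $\theta<1$ cannot be raised.

We now state the main result.

**Theorem 4.6.** *Consider the unrestricted game with a SoftMax function $f$.*

*(a) For every prior, every equilibrium satisfies*
$$(1-o(1))\cdot2\,\mathrm{OPT}(T/2)\ \le\ \mathbb E[G]\ \le\ (\rho+o(1))\cdot2\,\mathrm{OPT}(T/2)+O(1).$$

*(b) If the prior is independent across arms and $\mathrm{OPT}(T)/\log T\to\infty$, then every equilibrium satisfies $\mathbb E[G]=(1+o(1))\cdot2\,\mathrm{OPT}(T/2)$.*

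*(c) Let $f$ be continuous and symmetric, and let $r<\rho$. There is a three-armed prior with $\mathrm{OPT}(T)\to\infty$ such that, for all large $T$, every equilibrium satisfies $\mathbb E[G]\ge r\cdot2\,\mathrm{OPT}(T/2)$.*

For the upper bound, a principal can start an optimal algorithm after a secret random delay. Its regret is then spread thinly over the rounds and is charged at rate $\lambda$. The opponent's regret is charged at a rate of at least $\kappa$, so in equilibrium it can be at most $\lambda/\kappa$ times larger.

For the lower bound, we offer two sources of the same information. An arm with a small gap supplies it with little regret, charged at rate $\lambda$. An arm with a large gap needs $r$ times more regret, but a burst of pulls is charged at a rate near $\kappa$. When $\kappa r<\lambda$, competition selects the wasteful arm.

### 4.4 Economic implications

**Which choice rules are efficient.** For symmetric $f$ and $x>0$,
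$$x\,\phi(x)=\frac1{1-f(x)}-2.\tag{2}$$
Hence $\rho=1$ whenever $1/(1-f)$ is convex on $[0,1]$, which is the familiar regularity condition from auction theory. It holds if $1-f$ is log-concave, as for the logit, probit and linear rules.

Inefficiency arises when the agents' response saturates. If $f(x)-\frac12$ equals $x$ clipped to $[-\tau,\tau]$, with $\tau\le\frac13$, then $\rho=1/\tau-2$.

**The inverted U.** Let $\mu_1=0.5$, and let $\mu_2$ be uniform on $\{0.2,0.7\}$.

- With reward-maximizing agents, both principals are greedy (AMSW). They never try arm 2, so regret is linear.
- With random agents added, regret is still linear, by Theorem 4.1.
- With logit agents, regret is logarithmic with the optimal constant, by Theorem 4.6.
- With uniformly random agents, any pair of algorithms is an equilibrium.

Thus the inverted-U relationship of AMSW persists without a restricted menu, but random agents alone do not restore efficiency.

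### 4.5 Extensions

**Signals and many principals.** Let there be $m\ge2$ principals, and let $a_{i,t}$ be the arm that $i$ would play if picked in round $t$. Agent $t$ sees a signal $\mathcal I_t$. It may be any noisy function of $\mu$, the past rounds and the arms $a_{i,t}$.

She computes $\beta_{i,t}=\mathbb E[\Delta_{a_{i,t}}\mid\mathcal I_t]$. Using fresh randomness, she picks $i$ with probability $F_i(\beta_{1,t},\dots,\beta_{m,t})$. We assume that, for some constants $\varepsilon,c_0,C_0>0$,
$$F_i(\beta)\ge\varepsilon,\qquad F_i(\beta)-\tfrac1m\ge c_0\sum_{j\ne i}\beta_j-C_0\beta_i.\tag{3}$$
For $m=2$, every SoftMax function satisfies (3), by Lemma 4.2(a). For any $m$, so does the logit rule $F_i\propto e^{-\lambda\beta_i}$. Indeed, it has $F_i(0)=1/m$, $\partial_iF_i\ge-\lambda$, and $\partial_jF_i=\lambda F_iF_j$ for $j\ne i$.

**Theorem 4.7.** *Assume (3). There are $c,C>0$, depending only on $\varepsilon,c_0,C_0$, such that for all priors, signals and algorithms,*
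$$U_i-T/m\ \ge\ c\sum_{j\ne i}R_j(T/m)-C\,R_i(T).$$
*In every equilibrium of the unrestricted game, $\mathbb E[R_i(T/m)]=O(\mathrm{OPT}(T/m))$ for each $i$.*

## 5 Results for the reputation-choice model

In this model there are two principals. The *reputation score* of a principal is the average of its last $M$ rewards, and agents apply $f$ to the difference of the scores. A warm start of fixed length $T_0\ge M$ fills both windows.

**Theorem 5.1.** *Let $f$ be a symmetric SoftMax or HardMax&Random function. Suppose $\max_a\mu_a\in[\nu_0,1-\nu_0]$ almost surely, for some $\nu_0>0$. There are $c,C>0$, depending only on $f,M,T_0,\nu_0$, such that for any two algorithms,*
$$L\ \ge\ c\,R_2(\varepsilon T)-C\,(R_1(T)+1).$$
*In every equilibrium of the unrestricted game, $\mathbb E[R_i(\varepsilon T)]=O(\mathrm{OPT}(\varepsilon T)+1)$ for each $i$.*

In particular, an algorithm with sublinear regret beats one with linear regret by a linear margin. This agrees with the simulations of AMSW, where Thompson Sampling prevails under HardMax&Random once $T$ is large. Our constants are exponential in $M$, so they do not predict how large $T$ must be.

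The contrast with Theorem 4.1 comes from the noise in reputation scores, which smooths the agents' response. The proof, in Appendix B, treats each suboptimal pull as a perturbation of the market in which both principals always play the best arm.

## 6 Conclusions

Under smooth choice, competing for agents amounts to minimizing Bayesian regret, up to a factor $\rho(f)$. This factor is $1$ for the standard choice rules and cannot be improved in general.

Several questions remain open. We do not know the equilibrium regret under HardMax&Random for priors with densities, or the sharp constants in Theorems 4.7 and 5.1. We also do not know when exact pure equilibria exist under SoftMax. Remark A.4 gives approximate ones.

## Appendix A. Full proofs for Section 4

**Standard tools.** Write $\mathrm{kl}$ for the Kullback–Leibler divergence between Bernoulli laws.

**(T1)** If $N$ is a sum of $T$ independent Bernoulli variables with $\mathbb E N=T/2$, then $\Pr[N\ge n]\le\Pr[B\ge n]$ for integers $n\ge T/2+1$ (Hoeffding, 1956). For smaller $n$ we have $\Pr[B\ge n]\ge\frac12$. So $\Pr[N\ge n]\le2\Pr[B\ge n]$ for all $n$.

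**(T2)** A sum of $n$ independent Bernoulli variables with means in $[\varepsilon,1-\varepsilon]$ takes each value with probability $O((\varepsilon n)^{-1/2})$. Also, $\Pr[\mathrm{Bin}(n,p)\ge\lfloor np\rfloor]\ge\frac12$.

**(T3)** Let $E$ be an event determined by the first $n$ steps of an algorithm. Let $k_a$ be the expected number of pulls of arm $a$ in these steps under $\mu$. Then
$$\Pr\nolimits_\mu[E^c]+\Pr\nolimits_{\mu'}[E]\ge\tfrac12\exp\Big(-\sum_ak_a\,\mathrm{kl}(\mu_a,\mu'_a)\Big)$$
(Lattimore and Szepesvári, 2020, Theorem 14.2 and Lemma 15.1).

**(T4)** The MOSS algorithm has regret $O(\sqrt{KT})$ uniformly in $\mu$, and $O(\log T)$ for each fixed $\mu$ (Audibert and Bubeck, 2009). By dominated convergence, $\mathrm{OPT}(T)=o(\sqrt T)$ for every prior.

**(T5)** If the best arm leads all others by at least $\Delta$, then $\mathtt{ETC}(j)$ commits to a wrong arm with probability at most $Ke^{-j\Delta^2/2}$. This follows from Hoeffding's inequality.

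### A.1 HardMax&Random: proof of Theorem 4.1

Let $\pi$ be the least probability of a support point, and let $\Delta$ be the least positive gap on the support. Let $\mu$ give every arm its lowest value, and let $a$ be the best arm of $\mu$. Some other arm $a'$ can be best. Raising $a'$ to its highest value gives a support point $\mu'$ in which $a$ is not best.

Under $\mu$, an algorithm pulls $a'$ at most $R(n)/(\pi\Delta)$ times in expectation in $n$ steps. By (T3), there is a constant $d$ such that every algorithm satisfies
$$b(n)\ge\pi\Delta\big(\Pr\nolimits_\mu[a_n\ne a]+\Pr\nolimits_{\mu'}[a_n=a]\big)\ge\tfrac12\pi\Delta\,e^{-dR(n)}.\tag{4}$$

Let $\alpha=\frac14-\frac\varepsilon2$ and $n^*=\lceil(\varepsilon+\alpha)T\rceil$. Suppose an equilibrium has $\mathbb E[G]<cT$. Without loss of generality, principal 2 has expected utility at least $T/2$. Almost every algorithm it uses is a best response. Conditional on such an algorithm, therefore, $\Pr[N_2\ge n^*]\ge\frac12-\varepsilon-\alpha=\alpha$.

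By (1), $\alpha\,\mathbb E[R_2(n^*)]<cT$. Call $\mathtt{alg}_2$ *frugal* if $R_2(n^*)\le cT/\alpha^2$. By Markov's inequality, it is frugal with probability at least $1-\alpha$.

Let principal 1 deviate to $\mathtt{ETC}(j)$ with $j=\lfloor\varepsilon\alpha T/(8K)\rfloor$, and let $t_0=\lceil\alpha T/2\rceil$. For $t>t_0$, the count $n_1(t)$ stochastically dominates $\mathrm{Bin}(t_0,\varepsilon)$, whose mean is at least $4Kj$. A Chernoff bound and (T5) give $\beta_{1,t}\le e^{-c_1T}$ for large $T$, where $c_1>0$ does not depend on $c$.

We claim that against a frugal opponent $q_t=\varepsilon$ for all $t>t_0$. Suppose this holds in all rounds strictly between $t_0$ and $t$. Then $\mathbb E[n_2(t)]\le t_0+\varepsilon T$, so $\Pr[n_2(t)<n^*]\ge\frac12$ by Chebyshev's inequality. By (4),
$$\beta_{2,t}\ge\tfrac14\pi\Delta\,e^{-dcT/\alpha^2}.$$
This exceeds $\beta_{1,t}$ if $c<c_1\alpha^2/d$ and $T$ is large. The claim follows by induction.

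The deviation therefore earns at least
$$(1-\alpha)\big((1-\varepsilon)T-t_0\big)\ge(\tfrac12+\tfrac\alpha2)T-1>T/2.$$
This contradicts the equilibrium condition. ∎

### A.2 One round: proof of Lemma 4.2

By the definition of $\phi$,
$$p-q=\phi(\beta_2-\beta_1)\cdot\min\{p,q\}\cdot(\beta_2-\beta_1).\tag{5}$$

(a) The first two inequalities are immediate from (5). If $\beta_2\ge\beta_1$, then $q\le p$, and (5) gives
$$p-q\ge\kappa q\beta_2-\kappa p\beta_1.\tag{6}$$
If $\beta_2<\beta_1$, combine $p-q\ge-\Lambda p\beta_1$ with $\kappa q\beta_2\le(\kappa/\varepsilon)p\beta_1$.

(b) In (5), the coefficients of $q\beta_2$ and $-p\beta_1$ are $\phi\min\{p,q\}/q$ and $\phi\min\{p,q\}/p$. Both tend to $\lambda$ as $\beta_2-\beta_1\to0$.

(c) If $\beta_1>\delta$, the right-hand side is at most $-1$. Now let $\beta_1\le\delta\le\delta_1$. If $\beta_2\le\delta_1$, apply (b). If $\beta_2>\delta_1$, apply (6) and use $\eta\beta_2\ge\lambda\delta$. ∎

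### A.3 Arbitrary algorithms: proofs of Theorem 4.3 and Corollary 4.4

*Proof of Theorem 4.3.* Generate $N_2$ and $B$ from the same uniform variables. By Lemma 4.2(a),
$$\mathbb E(B-N_2)_+\le\sum_t(\tfrac12-q_t)_+\le\Lambda G_2/2.$$
Since $R_2$ is monotone and 1-Lipschitz, $\bar R_2\le(1+\Lambda/2)G_2$. The same holds for principal 1.

Next, move all the $p_t$ in a common direction until they sum to $T/2$, and let $N'$ be the corresponding sum of Bernoulli variables. Since $\sum_tp_t=T/2+L/2$, (T1) gives
$$G_1\le\mathbb E[R_1(N')]+L_+/2=\sum_nb_1(n)\Pr[N'\ge n]+L_+/2\le2\bar R_1+L_+/2 .$$
Summing Lemma 4.2(a) over rounds gives $L\ge\kappa G_2-WG_1$. Hence $L+\frac W2L_+\ge\kappa G_2-2W\bar R_1$.

Put $\kappa'=\kappa/(1+W/2)$. For either sign of $L$ we obtain the first inequality below, and the second follows by symmetry:
$$L\ge\kappa'G_2-2W\bar R_1,\qquad-L\ge\kappa'G_1-2W\bar R_2.$$
Their sum gives the bound on $G$. Substituting $G_i\ge\bar R_i/(1+\Lambda/2)$ gives the bounds on $L$. ∎

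*Proof of Corollary 4.4.* Let $r_0$ be the infimum, and let $v=\mathbb E[L]$ in the equilibrium. Neither principal gains by deviating, so Theorem 4.3 gives
$$c\,\mathbb E\bar R_2-Cr_0\le v\le Cr_0-c\,\mathbb E\bar R_1.$$
Thus $|v|\le Cr_0$ and $\mathbb E\bar R_1+\mathbb E\bar R_2\le2Cr_0/c$.

Almost every algorithm used by principal 1 is a best response, so it satisfies $v\le C\,\mathbb E\bar R_2-c\bar R_1$. This bounds $\bar R_1$ by a constant times $r_0$. The same holds for $\bar R_2$, and then for $G$ by Theorem 4.3. ∎

### A.4 The first-order law: proof of Theorem 4.5

Change the probabilities $p_t$ to $\frac12$ one at a time. For any algorithm this gives
$$\mathbb E[R(N_1)]-\bar R=\sum_t(p_t-\tfrac12)\,\mathbb E[b(Z_t+1)],\tag{7}$$
where $Z_t$ is a sum of independent Bernoulli variables with means $\frac12$ for rounds $s<t$ and $p_s$ for rounds $s>t$. The same formula holds for $N_2$, with $q$ in place of $p$. By Lemma 4.2(a) and Theorem 4.3,
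$$\sum_t|p_t-q_t|\le\Lambda G\le\Lambda C(\bar R_1+\bar R_2).\tag{8}$$

(a) Each $Z_t$ dominates $\mathrm{Bin}(T-1,\varepsilon)$, and $b_i(n)\to0$. So (7) and (8) give $G_i=\bar R_i+o(\bar R_1+\bar R_2)$.

The numbers $\beta_{i,t}$ do not depend on $T$ and tend to $0$. For each $\eta$, Lemma 4.2(b) therefore applies in all but a bounded number of rounds. Since $G\to\infty$, summing gives $L=\lambda(G_2-G_1)+o(G)$. This proves (a).

(b) Suppose $\theta<1/\rho$. Apply (7) to $R_1$, once with $N_1$ and once with $N_2$. Since $G_2\to\infty$,
$$G_1=\mathbb E[R_1(N_2)]+o(G)\le(\theta+o(1))G_2+o(G).$$
Hence $G_1\le(\theta+o(1))G_2$. As $\beta_{1,t}\to0$, summing Lemma 4.2(c) and letting $\eta\to0$ gives
$$L\ge(\kappa-\lambda\theta-o(1))G_2=\Omega(\bar R_2).$$

Now suppose $\theta<1$ and $b_2$ converges. If the limit is positive, then $\theta=0$ and the previous case applies. If it is zero, use (a) together with $\bar R_1\le(\theta+o(1))\bar R_2$. ∎

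### A.5 Efficiency of equilibria: proof of Theorem 4.6(a,b)

We also track the regret due to small gaps. Define $R^\delta$, $\bar R^\delta$, $\beta^\delta_{i,t}$ and $G_i^\delta$ as before, with $b(n)$ replaced by
$$b^\delta(n)=\mathbb E\big[\Delta_{a_n}\mathbf 1\{\Delta_{a_n}\le\delta\}\big].$$
Then $\beta^\delta_{i,t}\le\min\{\beta_{i,t},\delta\}$. Write $R^*=\mathrm{OPT}(T/2)$.

**Lemma A.1.** *Let the algorithms depend on $T$, with $\bar R_1+\bar R_2=o(\sqrt T)$. Then $G_i-\bar R_i$ and $G_i^\delta-\bar R_i^\delta$ are $o(\bar R_1+\bar R_2)$.*

*Proof.* By (7), (8) and $b^\delta\le b$, it suffices to show that $\max_t\mathbb E[b_i(Z_t+1)]\to0$. By (8), $\mathbb E Z_t\le T/2+\sqrt T$ for large $T$. Fix $y>2$, and let $n=\lceil T/2+y\sqrt T\rceil$. By (T2) and Chebyshev's inequality,
$$\mathbb E[b_i(Z_t+1)]\le O\big(R_i(n)/\sqrt T\big)+(y-1)^{-2}.$$
By the central limit theorem, $\Pr[B\ge n]$ has a positive limit. Hence $R_i(n)\le\bar R_i/\Pr[B\ge n]=o(\sqrt T)$. Let $T\to\infty$, and then $y\to\infty$. ∎

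The lemma holds for every sequence of algorithms. By (T4), it therefore holds uniformly over algorithms with $\bar R=O(R^*)$.

Let $\mathtt{alg}^\circ$ run an optimal algorithm for horizon $h$, and afterwards repeat the arm of a uniformly random step among the first $h$. Its regret satisfies
$$R^\circ(n)\le\mathrm{OPT}(h)\max\{1,n/h\}.\tag{9}$$
In particular, $\mathrm{OPT}(n)/n$ is non-increasing. Put $n_T=\lfloor T/2-T^{2/3}\rfloor$. Then $\mathrm{OPT}(n_T)\ge(1-o(1))R^*$ and $\Pr[B\ge n_T]\to1$. So every algorithm has
$$\bar R\ge(1-o(1))R^*.\tag{10}$$

**Lemma A.2.** *Suppose $R^*\to\infty$. There is an algorithm $\mathtt{alg}^\dagger$ with $\bar R\le(1+o(1))R^*$ and the following property. For each fixed $\delta>0$, and uniformly over opponents, a principal $i$ who uses it has $\beta_{i,t}>\delta$ in only $o(R^*)$ rounds.*

*Proof.* Let $j=\lceil\sqrt{R^*}\rceil$, $\gamma=K/\sqrt j$ and $J=\lceil R^*/\sqrt\gamma\rceil$. The algorithm has three phases.

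1. Pull each arm $j$ times. Let $\hat\mu$ be the vector of empirical means, and let $\hat a$ be its best arm.
2. Play $\hat a$ for a number of steps drawn uniformly from $[J]$.
3. Run $\mathtt{alg}^\circ$ from scratch, with $h=\lfloor T/2\rfloor$.

We have $\mathbb E[\Delta_{\hat a}]\le\sum_a\mathbb E|\hat\mu_a-\mu_a|\le\gamma$. By (9),
$$\bar R\le Kj+\gamma J+R^*\,\mathbb E\max\{1,B/h\}=(1+o(1))R^*.$$
For $n>Kj$, averaging over the delay gives
$$b(n)\le\gamma+R^\circ(T)/J\le\gamma+3\sqrt\gamma=o(1).$$
Finally, $n_i(t)$ dominates $\mathrm{Bin}(t-1,\varepsilon)$. So $\Pr[n_i(t)<Kj]=o(1)$ for all $t>1+2Kj/\varepsilon$, and this excludes only $o(R^*)$ rounds. ∎

*Proof of Theorem 4.6(a).* By (9) and Corollary 4.4, equilibrium algorithms have $\bar R=O(R^*)$ almost surely. Lemma A.1 gives $G=(1+o(1))(\bar R_1+\bar R_2)$, and (10) gives the lower bound. If $R^*$ is bounded, then $G=O(1)$. So assume $R^*\to\infty$.

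Fix $\eta$ and $\delta$ as in Lemma 4.2(c). Let principal 1 play $\mathtt{alg}^\dagger$ against any algorithm with $\bar R_2=O(R^*)$. Summing Lemma 4.2(c) and applying Lemmas A.1 and A.2 gives
$$L\ge(\kappa-\eta)\bar R_2+(\lambda-\kappa)\bar R_2^\delta-(\lambda+\eta+o(1))R^*.\tag{11}$$
The symmetric bound holds when principal 2 deviates. Neither deviation is profitable, and the two equilibrium leads sum to zero. Therefore
$$(\kappa-\eta)\,\mathbb E[\bar R_1+\bar R_2]+(\lambda-\kappa)\,\mathbb E[\bar R_1^\delta+\bar R_2^\delta]\le2(\lambda+\eta+o(1))R^*.\tag{12}$$
Drop the second term and let $\eta\to0$. ∎

For independent priors, arms with large gaps reveal nothing about the other arms. The next lemma makes this quantitative.

**Lemma A.3.** *Let the prior be independent across arms, and let $0<\xi\le\delta/8$. For every algorithm and every $n\ge2$,*
$$\mathrm{OPT}(n)\le R^\delta(n)+(8\xi/\delta)\,R(n)+K\lceil\xi^{-2}\log n\rceil+4K.$$

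*Proof.* We build a new algorithm whose regret is at most the right-hand side. It first pulls each arm $\lceil\xi^{-2}\log n\rceil$ times, obtaining empirical means $\hat\mu$ with best arm $\hat a$. Let $Q=\{a:\hat\mu_a\ge\hat\mu_{\hat a}-\delta/2\}$.

For $a\in Q$, set $\tilde\mu_a=\mu_a$. For $a\notin Q$, the algorithm draws $\tilde\mu_a$ afresh from the posterior. The posterior is a product measure, so $(\hat\mu,\tilde\mu)$ has the same law as $(\hat\mu,\mu)$.

It then runs the given algorithm for $n$ steps. A request for $a\in Q$ is carried out. On a request for $a\notin Q$, it plays $\hat a$ and reports a simulated reward with mean $\tilde\mu_a$. The given algorithm thus faces the instance $\tilde\mu$, which is distributed according to the prior.

With probability at least $1-4K/n^2$, both $\mu$ and $\tilde\mu$ are within $\xi$ of $\hat\mu$ in every coordinate. On this event, in both instances, arms in $Q$ have gap at most $\delta$ and all other arms have gap at least $\delta/4$. So the best arms lie in $Q$, and arms in $Q$ have the same gaps in both instances. Also, $\Delta_{\hat a}\le2\xi$.

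Hence, on this event, a request with gap $\tilde\Delta$ under $\tilde\mu$ costs real regret at most $\tilde\Delta\mathbf 1\{\tilde\Delta\le\delta\}+(8\xi/\delta)\tilde\Delta$. Sum over steps and take expectations. ∎

*Proof of Theorem 4.6(b).* Take any algorithm with $\bar R=O(R^*)$, so that $R(n_T)=O(R^*)$. Apply Lemma A.3 with $n=n_T$, use $\log T=o(R^*)$, and let $\xi\to0$. This gives $\bar R^\delta\ge(1-o(1))R^*$. Then (12) becomes
$$(\kappa-\eta)\,\mathbb E[\bar R_1+\bar R_2]\le2(\kappa+\eta+o(1))R^*.$$
Let $\eta\to0$. ∎

**Remark A.4.** Suppose $R^*\to\infty$, and either $\rho=1$ or the prior is as in (b). Then $(\mathtt{alg}^\dagger,\mathtt{alg}^\dagger)$ is a pure equilibrium up to an additive $o(R^*)$. Indeed, a deviation whose $\bar R$ exceeds a large multiple of $R^*$ loses, by Theorem 4.3. Any other deviation gains at most $o(R^*)$, by (10), (11) and, in case (b), the bound on $\bar R^\delta$.

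### A.6 Tightness: proof of Theorem 4.6(c)

If $\rho=1$, the claim follows from part (a). Otherwise fix $r\in(1,\rho)$, so that $\kappa r<\lambda$. It suffices to obtain the ratio $r-O(\eta)$ for all small $\eta>0$. In this subsection, the constants in $O(\eta)$ depend only on $f$ and $r$.

**The prior.** Choose $x\in(0,1)$ with $\phi(x)\le\kappa+\eta$, and let $\nu=(1+x)/2$. Choose $\delta$ small enough for Lemma 4.2(c), with $2\delta<\min\{x,1-\nu\}$. Let $I=\mathrm{kl}(\nu-\delta,\nu+\delta)/\delta$.

As $\delta\to0$, we have $I=\Theta(\delta)$ and $\mathrm{kl}(\nu-x,\nu-x+\delta)=O(\delta^2)$. So for small $\delta$ there is $y\in(\nu-x+\delta,\nu)$ with $\mathrm{kl}(\nu-x,y)=xI/r$. The prior puts masses $1-\pi$, $\pi/2$ and $\pi/2$ on
$$\mu^{(1)}=(\nu,\ \nu-\delta,\ \nu-x),\qquad\mu^{(2)}=(\nu,\ \nu+\delta,\ y),\qquad\mu^{(3)}=(\nu,\ \nu+\delta,\ \nu+2\delta).$$
Arm $k$ is the unique best arm of $\mu^{(k)}$, and all positive gaps lie in $[\delta,x]$. The constant $\pi\le\min\{\eta,\delta/4\}$ is chosen last. Let $u=(\log T)/I$.

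**Information needed.** Let $n=\lfloor T/3\rfloor$, and take any algorithm with $R(n)=O(\log T)$. Let $E$ be the event that it pulls arm 1 in at least half of the first $n$ steps. Then
$$\Pr\nolimits_{\mu^{(1)}}[E^c]+\Pr\nolimits_{\mu^{(2)}}[E]=O\big((\log T)/T\big).$$
By (T3), the expected numbers of pulls under $\mu^{(1)}$ satisfy $\delta k_2+xk_3/r\ge(1-o(1))u$. In particular, $\mathrm{OPT}(T)\to\infty$.

We have $R(n)\ge(1-\pi)(\delta k_2+xk_3)$ and $R^\delta(n)\ge(1-\pi)\delta k_2$. Since $\Pr[B\ge n]\to1$, for large $T$
$$\bar R+(r-1)\bar R^\delta\ge(r-O(\eta))\,u.\tag{13}$$

**Burst algorithms.** For $a\in\{2,3\}$, the algorithm $D(a,s)$ proceeds as follows.

1. Play arm 1 for $s$ steps.
2. Play arm $a$ for $\ell_a=\lceil(1+\eta)\log T/\mathrm{kl}(\mu_a^{(1)},\mu_a^{(2)})\rceil$ steps. Call this the *burst*.
3. If the burst has likelihood ratio at least $T$ in favor of $\mu^{(1)}$ against $\mu^{(2)}$, play arm 1 from then on. Otherwise run $\mathtt{ETC}(j)$ with $j=\lceil2\delta^{-2}\log T\rceil$.

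Under $\mu^{(1)}$, the test passes with probability $1-o(1)$, by the law of large numbers. Under $\mu^{(2)}$, it passes with probability at most $1/T$, by Markov's inequality. The same bound holds under $\mu^{(3)}$, because the likelihood ratio decreases with the number of successes and $\mu_a^{(3)}\ge\mu_a^{(2)}$.

So every step $k$ outside the burst has $b(k)\le\pi+o(1)$. By (T5), the total regret of these steps is at most
$$\pi s+(\pi+o(1))(3j+3)+1.\tag{14}$$

Let $J=\lceil1/\eta\rceil$ and $w=\lceil Hu/x\rceil$, where $H$ is a large constant depending only on $f$ and $r$. Choose $\pi$ so small that (14) is at most $\eta u$ for all $s\le4Jw$ and large $T$.

Arm 2 always has gap at most $\delta$, and $\delta\ell_2\le(1+\eta)u+1$. Thus $D(2,0)$ shows that
$$\mathrm{OPT}(T)\le(1+3\eta)\,u.\tag{15}$$

**A deviation.** Fix an equilibrium. Let principal 1 deviate to $D(3,s)$, mixing uniformly over $s\in\{4w,8w,\dots,4Jw\}$. Write $\ell=\ell_3$, so that $x\ell\le(1+\eta)ru+1$.

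The deviation has $\bar R\le3ru$. By (15) and Corollary 4.4, equilibrium algorithms have $\bar R\le3C'u$. By (8), we can therefore fix $H$ in advance so that
$$\sum_t|p_t-q_t|\le w\qquad\text{and}\qquad2\ell\le w.\tag{16}$$

Fix $s$ and $\mathtt{alg}_2$, and let $z=(\log T)^{3/4}$. Let $t^-$ and $t^+$ be the first rounds in which $\mathbb E[n_1(t)]$ reaches $s-z$ and $s+\ell+z$, respectively. Call $[t^-,t^+)$ the *window*.

Since $t^+=O(\log T)$, the counts $n_i(t^\pm)$ have variance $O(\log T)$. By Chebyshev's inequality, the entire burst falls in the window with probability $1-o(1)$. We now make three estimates.

*Principal 1 outside the window.* Here $\beta_{1,t}\le\pi+o(1)\le\delta$, and $\sum p_t\beta_{1,t}\le\eta u+o(u)$.

*Principal 1 inside the window.* Here $\beta_{1,t}\le x$. The function (2) is non-decreasing, so (5) gives $p_t-q_t\ge-x\phi(x)\,p_t$. The $p_t$ in the window sum to at most $\ell+2z+1$. So the window contributes at least $-(\kappa r+O(\eta))u$ to $L$.

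*Principal 2 inside the window.* By (16), $\mathbb E[n_2(t^\pm)]\in[s-2w,s+2w]$. Hence
$$\sum_{t^-\le t<t^+}q_t\beta_{2,t}=\mathbb E\big[R_2(n_2(t^+))-R_2(n_2(t^-))\big]\le R_2(s+2w)-R_2(s-2w)+o(u).$$
The sum over $s$ telescopes. So the average over $s$ is at most $2\bar R_2/J+o(u)=O(\eta)u$.

Now sum Lemma 4.2(c) over the rounds outside the window, add the contribution of the window, and apply Lemma A.1. Put $X=\mathbb E\bar R_2/u$ and $Y=\mathbb E\bar R_2^\delta/u$. The expected lead of the deviation is at least
$$\big(\kappa X+(\lambda-\kappa)Y-\kappa r-O(\eta)\big)\,u.$$
The game is symmetric and zero-sum in $L$, so this lead is at most $0$. Together with (13), we get
$$\kappa X+(\lambda-\kappa)Y\le\kappa r+O(\eta),\qquad X+(r-1)Y\ge r-O(\eta).$$
Subtracting $\kappa$ times the second inequality from the first gives $(\lambda-\kappa r)Y\le O(\eta)$. Hence $Y=O(\eta)$ and $X\ge r-O(\eta)$.

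The same bound holds for principal 1. By Lemma A.1 and (15),
$$\mathbb E[G]\ge(r-O(\eta))\cdot2u\ge(r-O(\eta))\cdot2\,\mathrm{OPT}(T/2).\qquad∎$$

### A.7 Signals and many principals: proof of Theorem 4.7

Given $\mu$, generate the run of each algorithm in advance. Let $G_i$ be the expected regret that principal $i$ incurs in the game, and let $S_i=\sum_t\mathbb E[\beta_{i,t}]$. Conditioning on $\mathcal I_t$ gives $G_i=\sum_t\mathbb E[F_i\,\beta_{i,t}]$. Hence $\varepsilon S_i\le G_i\le S_i$. Also $G_i\le R_i(T)$.

Fix $j$. Implement the choices with independent uniform variables $\zeta_t$, so that agent $t$ picks $j$ if and only if $\zeta_t\le F_j$. The number $B'$ of rounds with $\zeta_t\le1/m$ is binomial, and is independent of $\mu$ and the runs. By (T2) and (3),
$$\tfrac12R_j(T/m)\le\mathbb E[R_j(B')]\le G_j+\sum_t\mathbb E(\tfrac1m-F_j)_+\le(1+C_0)S_j.$$
Summing (3) over rounds gives $U_i-T/m\ge c_0\sum_{j\ne i}S_j-C_0S_i$. The first claim follows.

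For the second, let each principal in turn deviate to an algorithm with $R(T)=\mathrm{OPT}(T)$. The equilibrium utilities sum to $T$, so
$$c\,(m-1)\sum_j\mathbb E[R_j(T/m)]\le Cm\,\mathrm{OPT}(T).$$
By (9), $\mathrm{OPT}(T)\le2m\,\mathrm{OPT}(T/m)$ for $T\ge m$. ∎

## Appendix B. Full proof for Section 5

Condition on $\mu$, and let $\nu=\max_a\mu_a$. The *state* $\omega\in\{0,1\}^{2M}$ lists the rewards in both windows. Agent $t$ picks principal 1 if and only if a fresh uniform variable $\zeta_t$ is at most $p(\omega_t)$, where $p(\omega)$ is $f$ of the score difference. Whatever the state, she is *forced* to principal 1 if $\zeta_t\le\varepsilon$, and to principal 2 if $\zeta_t>1-\varepsilon$.

**The ideal market.** If both principals always play a best arm, the state is a Markov chain. Call its kernel $P$. With probability $\varepsilon^{2M}$, the next $M$ agents are forced to principal 1 and the following $M$ to principal 2. Call this a *reset*. After a reset, the state consists of independent Bernoulli$(\nu)$ bits.

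So the stationary law is unique. By symmetry, $g(\omega)=2p(\omega)-1$ has mean zero under it, and $|P^kg|\le2(1-\varepsilon^{2M})^{\lfloor k/2M\rfloor}$. The function $V=\sum_{k\ge0}P^kg$ therefore satisfies
$$g=V-PV,\qquad|V|\le H:=4M\varepsilon^{-2M}.$$
The value $V(\omega)$ is the limiting expected lead of principal 1 when the chain starts at $\omega$.

**The value of one reward.** Let $\omega^{i,e}$ be the state that follows $\omega$ when principal $i$ receives reward $e$. Put
$$D_1(\omega)=V(\omega^{1,1})-V(\omega^{1,0}),\qquad D_2(\omega)=V(\omega^{2,0})-V(\omega^{2,1}).$$
We claim that
$$d\le D_i(\omega)\le2H,\qquad\text{where }d=2\big(f(1/M)-\tfrac12\big)\,\varepsilon^{3M}\nu_0^M>0.\tag{17}$$
The upper bound is clear. For the lower bound, by symmetry it suffices to treat $i=1$.

Run two ideal chains, from $\omega^{1,1}$ and from $\omega^{1,0}$. Give them the same variables $\zeta_t$, and give each principal the same sequence of future rewards in both. Let $Z_k$ be the number of visits to principal 1 in the first chain minus that in the second, after $k$ rounds. Then $D_1(\omega)=2\lim_k\mathbb E Z_k$.

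When $Z_k=0$, the two states differ at most in the initial bit, so the first chain has the weakly larger $p$. Since $Z_k$ moves by at most 1 per round, it never becomes negative.

Now consider the following event, which has probability at least $d/2$.

1. The first $M$ agents are forced to principal 2, and their rewards reproduce principal 1's window in the second chain. The score difference is then $1/M$ in the first chain and $0$ in the second.
2. The next agent has $\zeta\in(\frac12,f(1/M)]$, so $Z$ becomes 1.
3. A reset follows.

Conditional on this event, each chain continues as an ideal chain started from independent Bernoulli$(\nu)$ bits. Their expected future visits agree, so the conditional mean of $Z_k$ stays equal to 1. Since $Z_k\ge0$ off the event, (17) follows.

**The real market.** Playing arm $a$ lowers the probability of reward 1 by $\Delta_a$. Conditional on $\mu$, the past and the pending arms $a_{i,t}$, the mean of $V(\omega_{t+1})$ is therefore
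$$PV(\omega_t)-p_t\Delta_{a_{1,t}}D_1(\omega_t)+q_t\Delta_{a_{2,t}}D_2(\omega_t).$$
Substitute $PV=V-g$, sum over $t$, and take expectations, including over $\mu$. By (17),
$$L\ge d\,G_2-2H\,G_1-2H,$$
where $G_i$ is the expected regret of principal $i$ after the warm start.

We have $G_1\le R_1(T)+T_0$. The number of agents forced to principal 2 is $\mathrm{Bin}(T,\varepsilon)$, independently of $\mu$ and of that principal's run. So (T2) gives $G_2\ge\frac12R_2(\varepsilon T)-T_0$. This proves the first claim of Theorem 5.1.

For the second claim, note that the game is symmetric and zero-sum in $L$. So deviating to an algorithm with $R(T)=\mathrm{OPT}(T)$ earns an expected lead of at most $0$. Hence $\mathbb E[R_i(\varepsilon T)]=O(\mathrm{OPT}(T)+1)$, and $\mathrm{OPT}(T)=O(\mathrm{OPT}(\varepsilon T))$ by (9). ∎
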